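\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Linear inverse problems with singularities in space and in frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimax rates for linear inverse problems over Besov balls with $p<2$ are usually derived from one basis that both diagonalizes the operator and describes the class. We remove this requirement. The operator may be diagonalized by a frame of packets that are long and overlap heavily, and its degree of ill-posedness may depend on location, on direction, or on arithmetic properties of the frequency. Under one Carleson-type inequality, we show that the minimax risk is determined by the largest total variance of the packets that fit inside a set of a given size. An estimator based on linear programming attains this risk adaptively.

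As a consequence, we find the minimax exponents for deconvolution with noise that blows up on a submanifold, for boxcar deconvolution, for tomography with a degenerate angular design, and for three-dimensional deconvolution with a transfer function that vanishes on a cone. In the last problem the curvature of the cone changes the rate. For the dipole inversion used in magnetic resonance imaging, the minimax squared risk over bounded images of bounded variation is $\eps^{3/11+o(1)}$. For the boxcar it is $\eps^{1/3+o(1)}$, and no estimator that treats the wavelet coefficients separately does better than $\eps^{1/4}$.
\end{abstract}

\section{Introduction}

\subsection{Formulation}

Consider recovery of a real function $f$ on the torus $\T^d=\R^d/\Z^d$ from
\begin{equation}\label{model}
y=Qf+\sqrt\eps\,W .
\end{equation}
Here $Q$ is a known bounded linear operator from $L^2(\T^d)$ into a Hilbert space and $W$ is Gaussian white noise, so that $\ip yu$ is normal with mean $\ip{Qf}u$ and variance $\eps\|u\|^2$. We study the minimax risk
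\[
R_\eps(\cF)=\inf_{\hat f}\sup_{f\in\cF}\E\|\hat f-f\|^2
\]
when $\cF$ is a Besov ball $B^s_{p,q}(A)$ with $1\le p\le2$. For $p\ge2$, well chosen linear estimators are nearly minimax whatever the operator [Juditsky and Nemirovski (2018)]. This fails for $p<2$, which is the range that models jumps and spikes.

The standard tool for $p<2$ is the wavelet--vaguelette decomposition of Donoho (1995); see also Cohen, Hoffmann and Reiss (2004) and Johnstone and Paul (2014). It requires the wavelets to be almost singular vectors of $Q$, with quasi-singular values that depend on the scale only. Pensky (2013) allowed them to depend on location. She obtained the rates, within a logarithmic factor, for a point singularity on an interval, and left the multivariate problem open. Candès and Donoho (2002), Kalifa and Mallat (2003) and Kerkyacharian et al.\ (2007) replaced wavelets by other systems. In all these works the upper and lower bounds meet because one system does two jobs: it diagonalizes the operator, and the sizes of its coefficients nearly determine the difficulty of the class. The polyhedral estimates of Juditsky and Nemirovski (2020, 2026) apply to any operator, but they are known to be nearly minimax only in special cases, such as the diagonal one. Neykov (2023) characterizes the minimax risk over any convex set when the observations are direct.

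For many operators the two jobs cannot be done by wavelets. If a transfer function vanishes on a surface, then a typical wavelet contains both well observed and nearly invisible frequencies. The functions that do diagonalize the operator are tubes, planks or combs, and many of them pass through each point. We call them \emph{packets}. A packet $\gamma$ has a variance $\eps\sigma_\gamma^2$ and a \emph{footprint} $T_\gamma$, which is the set of wavelet locations that it occupies. We say that a set $E$ of locations \emph{traps} the packet if $T_\gamma\subset E$. At resolution level $j$, put
\begin{equation}\label{trapped}
\cN_j(m)=\max_{|E|\le m}\ \sum_{\gamma:\,T_\gamma\subset E}\sigma_\gamma^2 .
\end{equation}
Our main result, Theorem~\ref{th:main}, states that the minimax risk over $B^s_{p,q}(A)$ is essentially
\begin{equation}\label{Delta}
\Delta(\eps)=\sup_{j\ge0,\ m\ge1}\ \min\bigl\{A^2\,2^{-2js'}m^{1-2/p},\ \eps\,\cN_j(m)\bigr\},
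\qquad s'=s+\frac d2-\frac dp .
\end{equation}
The first term is the energy that the ball allows on $m$ locations. The second is the noise that $m$ locations can trap. Finding a rate thus becomes the geometric problem of fitting many noisy packets into a small set.

\subsection{Motivation}

\begin{example}[Locally extreme noise]\label{ex:space}
Suppose that a blurred image is recorded with a noise level that blows up along a curve or a surface, or with a design density that vanishes there. Then $Qf=\mu\cdot\cK f$, where $\cK$ is a smoothing operator and $\mu$ has zeros. This is the multivariate form of the problem of Pensky (2013).
\end{example}

\begin{example}[Boxcar deconvolution]\label{ex:box}
Averaging over a window of irrational length $a$ has the transfer function $\sin(\pi a\omega)/(\pi a\omega)$, which is exceptionally small when $a\omega$ is close to an integer. For badly approximable $a$, Johnstone and Raimondo (2004) found the minimax rates over ellipsoids and hyperrectangles. For Besov balls, the wavelet estimator of Johnstone et al.\ (2004) has risk $\eps^\vartheta$, up to logarithms, with $\vartheta=\min\{s/(s+2),\,2s'/(2s'+3)\}$. We show that the second term is not optimal.
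\end{example}

\begin{example}[Tomography with an irregular design]\label{ex:tomo}
If the angles of the projections have a density that vanishes at one angle, then the information on $f$ degenerates along a line in the frequency plane.
\end{example}

\begin{example}[Quantitative susceptibility mapping]\label{ex:qsm}
In this form of magnetic resonance imaging, the susceptibility $f$ of a tissue is recovered from the field that it induces. The transfer function is $1/3-\xi_3^2/|\xi|^2$, which vanishes on a circular cone. The resulting streak artifacts were analyzed by Choi et al.\ (2014) and Palacios, Uhlmann and Wang (2017). We are not aware of earlier minimax results for this problem.
\end{example}

\subsection{Objectives and layout of the paper}

Our first objective is to prove formula \eqref{Delta} under assumptions that do not require the class to be invariant, even approximately, under sign changes of the packet coefficients. The second is to attain it by a computable estimator that knows neither $s$, $p$, $q$, $A$ nor the footprints. The third is to evaluate it in Examples~\ref{ex:space}--\ref{ex:qsm}. For the cone, both the main assumption and the count of trapped packets are deduced from the wave envelope estimate of Guth, Wang and Zhang (2020).

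Section~\ref{sec:ass} states the assumptions and Section~\ref{sec:low} gives the lower bound. Section~\ref{sec:est} describes the estimator. Section~\ref{sec:risk} contains its oracle inequality and the main theorem. The examples are treated in Section~\ref{sec:ex}. Section~\ref{sec:disc} is a discussion, and all proofs are in Section~\ref{sec:proofs}.

\section{Packet--vaguelette decomposition: Assumptions and definitions}\label{sec:ass}

Unless stated otherwise, $1\le p\le2$, $1\le q\le\infty$ and $s'>0$. The symbol $\|\cdot\|$ denotes the $L^2$-norm of a function or the Euclidean norm of a vector. Positive constants $c$ and $C$ do not depend on $j$, $\eps$ or $f$.

At each level $j\ge0$ we are given a set $K_j$ of $n_j\le C2^{jd}$ locations, and functions $\psi_{jk}$ and $\tilde\psi_{jk}$, $k\in K_j$. Write $b_j(f)=(\ip f{\psi_{jk}})_{k\in K_j}$. We assume that these functions have the usual properties of wavelets.

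\begin{itemize}
\item[(A0)] One has $\sum_j\|b_j(f)\|^2\asymp\|f\|^2$ and, for $x\in\R^{K_j}$,
\[
\|b_j(f)\|_p\le C2^{-js'}\|f\|_{B^s_{p,q}},\qquad
\Bigl\|\sum_kx_k\tilde\psi_{jk}\Bigr\|_{B^s_{p,q}}\le C2^{js'}\|x\|_p .
\]
\end{itemize}

Let $X_j$ be a subspace of $\R^{K_j}$ that contains the range of $b_j$. A system of \emph{packets} is a family $e_\gamma\in\R^{K_j}$, $\gamma\in\Gamma_j$, with $|\Gamma_j|\le2^{C(j+1)}$, such that
\begin{equation}\label{frame}
\Bigl\|\sum_\gamma c_\gamma e_\gamma\Bigr\|\le\|c\|\quad\text{for all }c,\qquad
x=\sum_\gamma\ip x{e_\gamma}e_\gamma\quad\text{for }x\in X_j .
\end{equation}
Each packet has a quasi-singular value $\lambda_\gamma>0$ and a nonempty footprint $T_\gamma\subset K_j$. Put
\[
\sigma_\gamma=\frac{\|e_\gamma\|}{\lambda_\gamma},\qquad
\phi_\gamma=\sum_ke_\gamma(k)\psi_{jk},\qquad
\tilde\phi_\gamma=\sum_ke_\gamma(k)\tilde\psi_{jk},
\]
and define $\cN_j(m)$ by \eqref{trapped} for real $m\ge0$. For $c\in\R^{\Gamma_j}$, let
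\[
[c]=\max_{\emptyset\ne E\subset K_j}\ \frac1{|E|}\sum_{\gamma:\,T_\gamma\subset E}c_\gamma^2 .
\]
This is a squared Carleson norm taken over arbitrary sets, as in the product BMO space of Chang and Fefferman (1980). In the following assumptions, $D_j\ge1$ is a nondecreasing sequence and $c\in\R^{\Gamma_j}$ is arbitrary.

\begin{itemize}
\item[(A1)] There are vaguelettes $u_\gamma$ with $Q^*u_\gamma=\phi_\gamma$ and $\|u_\gamma\|\le\sigma_\gamma$.
\item[(A2)] $\bigl\|\sum_\gamma c_\gamma e_\gamma\bigr\|_4^4\le D_j\,\|c\|^2\,[c]$.
\item[(A3)] $\|e_\gamma\|^2\le D_j\|\tilde\phi_\gamma\|^2$ and $\bigl\|\sum_\gamma c_\gamma\lambda_\gamma^{-1}Q\tilde\phi_\gamma\bigr\|^2\le D_j\|c\|^2$.
\item[(A4)] $\sum_{k\notin T_\gamma}e_\gamma(k)^2\le D_j\|e_\gamma\|^2/n_j$.
\end{itemize}

Assumptions (A1) and (A3) say that the packets are almost singular vectors, and (A4) says that each one lives on its footprint. The new assumption is (A2). It says that a sum of packets cannot concentrate unless their footprints do. It does not involve $Q$, $s$ or $p$. The upper bounds use (A0)--(A2), and the lower bound uses (A0), (A3) and (A4).

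\begin{remark}[Relation to the wavelet--vaguelette decomposition]\label{rem:wvd}
If the packets are the coordinate vectors and $T_k=\{k\}$, then $[c]=\max_kc_k^2$. So (A2) and (A4) hold with $D_j=1$, and $\cN_j(m)$ is the sum of the $\lfloor m\rfloor$ largest variances. This is the diagonal model of Donoho (1995) and Pensky (2013), with arbitrary quasi-singular values.
\end{remark}

\section{Minimax lower bounds for the risk over Besov balls}\label{sec:low}

Let $\Delta_j(\eps)$ be the supremum over $m$ in \eqref{Delta} at a fixed level $j$.

\begin{theorem}\label{th:low}
Under \textup{(A0)}, \textup{(A3)} and \textup{(A4)}, for all $\eps>0$,
\[
R_\eps\bigl(B^s_{p,q}(A)\bigr)\ge c\,\sup_jD_j^{-2}\Delta_j(\eps).
\]
\end{theorem}

The prior behind this bound is Gaussian. It is spanned by the packets that are trapped in one known set of locations.

\section{Estimation strategy in the presence of singularities}\label{sec:est}

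Fix a lower bound $s_*\in(0,1]$ for $s'$. For $\eps<1/2$, put
\[
J=\Bigl\lceil\frac{\log_2(1/\eps)}{2s_*}\Bigr\rceil,\qquad
\tau^2=2\ln\Bigl(2\eps^{-3}\sum_{j\le J}|\Gamma_j|\Bigr).
\]
Let $x_1^*\ge x_2^*\ge\cdots$ be the ordered absolute values of the coordinates of $x$, and consider the sorted $\ell_1$-norm
\[
\|x\|_*=\sum_ix_i^*/\sqrt i .
\]
For $j\le J$, let $\hat b_j$ solve the linear program
\begin{equation}\label{LP}
\text{minimize }\|x\|_*\text{ over }x\in X_j\quad\text{subject to}\quad
\bigl|\ip x{e_\gamma}-\ip y{u_\gamma}\bigr|\le\tau\sqrt\eps\,\sigma_\gamma,\quad\gamma\in\Gamma_j .
\end{equation}
Its size is polynomial in $1/\eps$. If there are several solutions, take the one of least Euclidean norm. Put $\hat b_j=0$ if there is no solution or if $j>J$. Let $\tilde f$ minimize $\sum_j\|b_j(g)-\hat b_j\|^2$ over $g\in L^2$. The estimator $\hat f$ is the projection of $\tilde f$ onto the $L^2$-ball of radius $1/\eps$.

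In the diagonal model, \eqref{LP} is soft thresholding. In general, the constraints use the frame that suits the operator and the objective uses the frame that suits the function. The program leaves the very noisy packet coefficients almost free and fills them in so as to make the wavelet coefficients sparse.

\begin{remark}[Related estimators]
Program \eqref{LP} is a Dantzig selector [Candès and Tao (2007)] with a norm of the type introduced by Bogdan et al.\ (2015). Constraints on the residuals in a frame were used by Candès and Guo (2002), del Álamo and Munk (2020) and Juditsky and Nemirovski (2020). The new points here are the weights $i^{-1/2}$ combined with packet constraints, and the proof of optimality.
\end{remark}

\section{The risk of the estimator and adaptivity}\label{sec:risk}

For an integer $m\ge0$, write
\[
\|x\|_{[m]}^2=\sum_{i\le m}(x_i^*)^2,\qquad\varrho_m^2(x)=\sum_{i>m}(x_i^*)^2 .
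\]
The key fact is that the energy of a vector on any $m$ locations is accounted for by the packets trapped in a slightly larger set.

\begin{lemma}\label{lem:trap}
Assume \textup{(A2)}. For every $h\in X_j$, integer $m\ge0$ and $L\ge1$, there is a set $E\subset K_j$ with $|E|\le Lm$ such that
\[
\|h\|_{[m]}\le\Bigl(\sum_{\gamma:\,T_\gamma\subset E}\ip h{e_\gamma}^2\Bigr)^{1/2}+\Bigl(\frac{D_j}L\Bigr)^{1/4}\|h\| .
\]
\end{lemma}

This leads to an oracle inequality that holds for every $f$. Put $\ell_j=1+\ln n_j$ and $L_j=\lceil256D_j\ell_j^2\rceil$.

\begin{theorem}\label{th:oracle}
Assume \textup{(A1)}, \textup{(A2)} and the first relation in \textup{(A0)}. If $\|f\|\le1/\eps$, then
\[
\E\|\hat f-f\|^2\le C\sum_{j\le J}\ell_j\min_{0\le m\le n_j}\Bigl\{\tau^2\eps\,\cN_j(L_jm)+\varrho_m^2\bigl(b_j(f)\bigr)\Bigr\}+C\sum_{j>J}\|b_j(f)\|^2+4\eps .
\]
\end{theorem}

\begin{theorem}\label{th:main}
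Let \textup{(A0)--(A4)} hold and $s'\ge s_*$. Then, for all sufficiently small $\eps$,
\[
cD_J^{-2}\Delta(\eps)\le R_\eps\bigl(B^s_{p,q}(A)\bigr)\le\sup_{f\in B^s_{p,q}(A)}\E\|\hat f-f\|^2\le CD_J\ln^4(1/\eps)\,\Delta(\eps).
\]
\end{theorem}

In applications, the exponent of $\Delta(\eps)$ can be read off from finitely many points. Let $\cV$ be a finite set of points $(t,\nu)\in[0,\infty)^2$, one of which has $t=0$. Let $\bar\nu(\cdot)$ be its least concave nondecreasing majorant on $[0,\infty)$. We say that the problem has the \emph{noise polygon} $\cV$ if, for every $\eta>0$, the footprints can be chosen so that (A0)--(A4) hold and, for all large $j$, one has $D_j\le2^{\eta j}$ and
\begin{equation}\label{polygon}
\cN_j(2^{jt})\le2^{j(\bar\nu(t)+\eta)}\quad(t\ge0),\qquad
\cN_j(2^{j(t+\eta)})\ge2^{j(\nu-\eta)}\quad((t,\nu)\in\cV).
\end{equation}
Write
\[
s_t=s'+t\Bigl(\frac1p-\frac12\Bigr),\qquad\vartheta(t,\nu)=\frac{2s_t}{2s_t+\nu},
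\]
so that $s_0=s'$ and $s_d=s$.

\begin{corollary}\label{cor}
If the problem has the noise polygon $\cV$, then
\[
R_\eps\bigl(B^s_{p,q}(A)\bigr)=\eps^{\vartheta+o(1)},\qquad\vartheta=\min_{(t,\nu)\in\cV}\vartheta(t,\nu),
\]
and $\hat f$ attains this rate whenever $s'\ge s_*$.
\end{corollary}

\section{Examples}\label{sec:ex}

Following Pensky (2013), we denote the degree of ill-posedness by $\beta$ and the strength of the singularity by $\alpha>0$.

\subsection{Singularities in space}

Let $Qf=\mu\cdot\cK f$. We assume that, for some $\beta>0$, the operator $\cK$ is an isomorphism of $L^2$ onto $H^{\beta/2}$ and of $B^s_{p,q}$ onto $B^{s+\beta/2}_{p,q}$. The bounded weight $\mu$ vanishes identically on no cube and satisfies the following condition: for every $\delta>0$ there is $\delta'>0$ such that
\begin{equation}\label{remez}
\bigl|\{x\in I:|\mu(x)|<\delta'\sup\nolimits_I|\mu|\}\bigr|\le\delta|I|\quad\text{for every cube }I .
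\end{equation}
Let $I_{jk}$ be cubes of side $\asymp2^{-j}$ that support the wavelets, and put $\mu_{jk}=\sup_{I_{jk}}|\mu|$.

\begin{theorem}\label{th:space}
Assumptions \textup{(A0)--(A4)} can be met with bounded $D_j$, and with $\cN_j(m)$ of the order of $2^{j\beta}$ times the sum of the $\lfloor m\rfloor$ largest values of $\mu_{jk}^{-2}$. In particular, let $\mu^2(x)\asymp\dist(x,S)^\alpha$, where $S$ is a compact smooth submanifold of dimension $d_0<d$. Then $c\eps^\vartheta\le R_\eps(B^s_{p,q}(A))\le C\eps^\vartheta\ln^5(1/\eps)$, where
\[
\vartheta=\min\Bigl\{\frac{2s'}{2s'+\alpha+\beta},\ \frac{2s_{d_0}}{2s_{d_0}+\alpha+\beta+d_0},\ \frac{2s}{2s+\beta+d}\Bigr\}.
\]
\end{theorem}

For $d=1$ this is the exponent of Pensky (2013). In the proof, each wavelet is altered slightly so that it vanishes where $\mu$ is small. No vaguelette then has infinite norm, and thresholding suffices. As usual, the order of the wavelets must exceed $s+\beta/2$.

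\subsection{Arithmetic and flat singularities in frequency}

Let $Q$ be a real convolution operator with transfer function $\kappa_\omega$, $\omega\in\Z^d$. Write $\|x\|_\Z=\dist(x,\Z)$ and $\langle\xi\rangle=1+|\xi|$. For a set $Z\subset\R^d$ and $\beta\ge0$, we say that $Q$ is \emph{singular on $Z$} if
\begin{equation}\label{sing}
|\kappa_\omega|^2\asymp\langle\omega\rangle^{-\beta}\Bigl(\frac{1+\dist(\omega,Z)}{\langle\omega\rangle}\Bigr)^\alpha .
\end{equation}

\begin{theorem}\label{th:flat}
\textup{(i)} Let $d=1$ and $\kappa_\omega=\sin(\pi a\omega)/(\pi a\omega)$, where $a$ is badly approximable, that is, $\|a\omega\|_\Z\ge c/|\omega|$ for $\omega\ne0$. Then the noise polygon is $\{(0,2),(1,4)\}$, and
\[
R_\eps\bigl(B^s_{p,q}(A)\bigr)=\eps^{\vartheta+o(1)},\qquad\vartheta=\min\Bigl\{\frac s{s+2},\ \frac{s'}{s'+1}\Bigr\}.
\]
\textup{(ii)} Let $d\ge2$ and let $Q$ be singular on the hyperplane $\{\xi_d=0\}$. Then the noise polygon is
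\[
\bigl\{(0,\beta),\ (1,\alpha+\beta),\ (d,\beta+d+(\alpha-1)_+)\bigr\}.
\]
\end{theorem}

The packets are combs in (i) and tubes in (ii). They are relatives of the mirror wavelets of Kalifa and Mallat (2003).

\begin{remark}[Wavelet thresholding is not optimal]\label{rem:subopt}
In (i), the vaguelette $u_{jk}$ of a periodized Meyer wavelet satisfies $\|u_{jk}\|^2\ge c2^{3j}$. Indeed, its band contains a frequency with $\|a\omega\|_\Z\le C2^{-j}$ at which the Fourier coefficient of the wavelet has size $2^{-j/2}$. Suppose that each wavelet coefficient is estimated from $\ip y{u_{jk}}$ alone. Two opposite multiples of one wavelet show that the maximal risk is at least $c\max_j\min\{2^{-2js'},\eps2^{3j}\}$, which is of order $\eps^{2s'/(2s'+3)}$. This is polynomially slower than the minimax rate whenever $s<4/p-2$. Since $B^1_{1,1}\subset BV\subset B^1_{1,\infty}$, the two exponents for functions of bounded variation are $1/4$ and $1/3$.
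\end{remark}

\subsection{Curved singularities in frequency}

\begin{theorem}\label{th:cone}
Let $d=3$ and let $Q$ be singular on a circular cone $Z=\{\xi:|\xi_3|=z_0|(\xi_1,\xi_2)|\}$, $z_0>0$. Then the noise polygon is
\[
\bigl\{(0,\beta),\ (3/2,\alpha+\beta),\ (3,\beta+3+(\alpha-1)_+)\bigr\}.
\]
Hence $R_\eps(B^s_{p,q}(A))=\eps^{\vartheta+o(1)}$, where
\[
\vartheta=\min\Bigl\{\frac{2s'}{2s'+\beta},\ \frac{s+s'}{s+s'+\alpha+\beta},\ \frac{2s}{2s+\beta+\max(3,\alpha+2)}\Bigr\}.
\]
\end{theorem}

\begin{remark}[The effect of curvature]
The polygons for the plane and for the cone differ only in the middle vertex, which moves from $t=1$ to $t=3/2$. For $p=2$ the position of this vertex is irrelevant, and the two problems have the same rate. For $p<2$ the cone can be polynomially easier. A packet whose frequencies lie within relative distance $1/R$ of a plane occupies $R$ locations. Near a cone, it is a plank that occupies $R^{3/2}$ locations, and it is therefore harder to trap. The term $(s+s')/(s+s'+\alpha+\beta)$ is the rate for a single plank of maximal length. It is the smallest of the three if, for example, $\beta=0$, $\alpha>2$ and $s'<s(\alpha-2)/(\alpha+2)$.
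\end{remark}

\subsection{Tomography and susceptibility mapping}

In Examples~\ref{ex:tomo} and~\ref{ex:qsm}, the operator acts on $\R^d$ and the transfer function has true zeros. The function $f$ is supported in the ball $\cB$ of radius $1/4$ about the origin, which we also regard as a subset of $\T^d$. Let $B^s_{p,q}(A;\cB)$ be the corresponding part of the Besov ball, and let
\[
BV(A;\cB)=\{f:\operatorname{supp}f\subset\cB,\ \|f\|_\infty+|f|_{BV}\le A\}.
\]

\begin{theorem}\label{th:appl}
\textup{(i)} Let $d=2$ and let $Qf$ be the Radon transform of $f$ multiplied by $\sqrt{g(\varphi)}$, where the density of the angle satisfies $g(\varphi)\asymp|\sin\varphi|^\alpha$. Then $R_\eps(B^s_{p,q}(A;\cB))=\eps^{\vartheta+o(1)}$, where
\[
\vartheta=\min\Bigl\{\frac{2s'}{2s'+1},\ \frac{s+s'}{s+s'+\alpha+1},\ \frac{2s}{2s+2+\max(1,\alpha)}\Bigr\}.
\]
\textup{(ii)} Let $Q$ be the Fourier multiplier $1/3-\xi_3^2/|\xi|^2$ on $\R^3$. Then
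\[
R_\eps\bigl(B^s_{p,q}(A;\cB)\bigr)=\eps^{s/(s+2)+o(1)},\qquad R_\eps\bigl(BV(A;\cB)\bigr)=\eps^{3/11+o(1)} .
\]
In each case the rates are attained by the estimator of Section~\ref{sec:est}, provided that $s'\ge s_*$ for the Besov balls.
\end{theorem}

The exponent $3/11$ comes from the fact that no set of $m$ locations, whatever its shape, traps more noise than about $m^{4/3}$.

\section{Discussion}\label{sec:disc}

We have reduced the minimax problem for a large class of operators to the evaluation of one geometric function, the trapped noise. For these operators, Theorem~\ref{th:main} also shows that not knowing where a sparse function lives costs only a factor $\eps^{-o(1)}$ when $D_j=2^{o(j)}$. Indeed, the lower bound is proved with a Gaussian prior on a known set. This extends the principle of the hardest rectangular subproblem of Donoho, Liu and MacGibbon (1990).

The results have limitations. First, they do not cover every operator, and (A2) cannot simply be dropped. For an ordinary smooth convolution, the trigonometric functions satisfy the other assumptions with $T_\gamma=K_j$, but formula \eqref{Delta} then misses the rate $\eps^{2s'/(2s'+\beta)}$ of the sparse zone. Second, we determine the exponents but not the exact logarithmic factors. Third, we have verified (A2) for curved singularities only for the cone in three dimensions. Other surfaces would require further estimates from Fourier restriction theory. Finally, $Q$ is assumed to be known. In nonlinear problems, the singular set may itself depend on the unknown function; see Liu, Chang and Hu (2026) for a recent example.

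\section{Proofs}\label{sec:proofs}

\subsection{The lower bound}

We use a Gaussian prior, in the manner of Pinsker (1980).

\begin{lemma}\label{lem:prior}
Let $v_1,\dots,v_n$ satisfy $\|Q\sum_ic_iv_i\|^2\le\eps\|c\|^2$ for all $c$. Let $f=\sum_i\zeta_iv_i$ with independent standard normal $\zeta_i$, and put $\rho^2=\sum_i\|v_i\|^2$. If $\mathbb P(f\notin\cF)\le10^{-5}$, then $R_\eps(\cF)\ge\rho^2/4$.
\end{lemma}

\begin{proof}
The posterior covariance of $\zeta$ is $(I+G/\eps)^{-1}$, where $G\preceq\eps I$ is the Gram matrix of the $Qv_i$. So every estimator has Bayes risk at least $\rho^2/2$. Let $\Omega=\{f\in\cF,\ \|f\|\le20\rho\}$. Since $\E\|f\|^4\le3\rho^4$, we have $\mathbb P(\Omega^c)\le3\cdot10^{-5}$. Project any estimator onto the ball of radius $20\rho$. This does not increase its loss on $\Omega$. The contribution of $\Omega^c$ to the Bayes risk of the projected estimator is at most
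\[
2\rho^2\bigl\{400\,\mathbb P(\Omega^c)+(3\mathbb P(\Omega^c))^{1/2}\bigr\}\le\rho^2/4 .
\]
Hence the contribution of $\Omega$ is at least $\rho^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:low}]
Fix $j$ and $m$ with $\cN=\cN_j(m)>0$. Let $E$ attain the maximum in \eqref{trapped}, and write $D=D_j$. For $a>0$, put
\[
x=a\sum_{\gamma:\,T_\gamma\subset E}\zeta_\gamma\lambda_\gamma^{-1}e_\gamma,\qquad
f=\sum_kx_k\tilde\psi_{jk}=a\sum_{\gamma:\,T_\gamma\subset E}\zeta_\gamma\lambda_\gamma^{-1}\tilde\phi_\gamma .
\]
Then $\E\|x\|^2=a^2\cN$ and, by (A4), $\E\|x1_{E^c}\|^2\le Da^2\cN/n_j$. By Hölder's inequality, $\|x\|_p\le m^{1/p-1/2}\|x\|+n_j^{1/2}\|x1_{E^c}\|$. So (A0) gives
\[
\E\|f\|^2_{B^s_{p,q}}\le CD\,2^{2js'}m^{2/p-1}a^2\cN .
\]
Choose $a$ so that $a^2\cN=cD^{-1}\min\{A^22^{-2js'}m^{1-2/p},\eps\cN\}$ with a small $c\le1$. By Markov's inequality, $f\in B^s_{p,q}(A)$ with probability at least $1-10^{-5}$. Since $a^2D\le\eps$, assumption (A3) shows that Lemma~\ref{lem:prior} applies, with $\rho^2\ge a^2\cN/D$.
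\end{proof}

\subsection{The upper bounds}

\begin{proof}[Proof of Lemma~\ref{lem:trap}]
We may assume that $m\ge1$ and $h\ne0$. Put $c_\gamma=\ip h{e_\gamma}$, so that $\|c\|=\|h\|$ by \eqref{frame}. Let $a=\|h\|^2/(Lm)$, and let $E$ maximize
\[
F(E)=\sum_{\gamma:\,T_\gamma\subset E}c_\gamma^2-a|E| .
\]
Since $F(E)\ge F(\emptyset)=0$, we have $|E|\le Lm$. Write $c=c'+c''$, where $c'$ retains the packets trapped in $E$. For every set $E'$,
\[
F(E)\ge F(E\cup E')\ge F(E)+\sum_{\gamma:\,T_\gamma\subset E'}(c''_\gamma)^2-a|E'| .
\]
Therefore $[c'']\le a$. Let $h=h'+h''$ be the corresponding decomposition of $h=\sum c_\gamma e_\gamma$. Then $\|h'\|\le\|c'\|$ by \eqref{frame}. By Hölder's inequality and (A2),
\[
\|h''\|_{[m]}^4\le m\|h''\|_4^4\le mD_j\|h\|^2a=D_j\|h\|^4/L .\qedhere
\]
\end{proof}

The next lemma is a variant of Lemma A.1 of Bellec, Lecué and Tsybakov (2018).

\begin{lemma}\label{lem:sorted}
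Let $b,h\in\R^n$ and $\ell=1+\ln n$. If $\|b+h\|_*\le\|b\|_*$, then, for $0\le m\le n$,
\[
\|h\|\le2\sqrt\ell\,\bigl(\|h\|_{[m]}+\varrho_m(b)\bigr).
\]
\end{lemma}

\begin{proof}
For any $x$, one has $x_i^*\sqrt i\le\|x\|_*$. Together with the Cauchy--Schwarz inequality, this gives $\|x\|\le\|x\|_*\le\sqrt\ell\,\|x\|$. Let $S=\{k_1,\dots,k_m\}$ list the $m$ largest coordinates of $b$ in decreasing order of $|b_k|$. List the other coordinates $k_{m+1},\dots,k_n$ in decreasing order of $|h_k|$. Then $|h_{k_i}|\ge h_i^*$ for $i>m$. By the rearrangement inequality,
\[
\|b+h\|_*\ge\sum_i\frac{|b_{k_i}+h_{k_i}|}{\sqrt i}\ge\|b1_S\|_*-\sum_{i\le m}\frac{h_i^*}{\sqrt i}+\sum_{i>m}\frac{h_i^*}{\sqrt i}-\|b1_{S^c}\|_* .
\]
The left-hand side is at most $\|b1_S\|_*+\|b1_{S^c}\|_*$. Hence $\|h\|_*\le2\sum_{i\le m}h_i^*/\sqrt i+2\|b1_{S^c}\|_*$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:oracle}]
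By (A1), $\ip y{u_\gamma}$ is normal with mean $\ip{b_j(f)}{e_\gamma}$ and variance at most $\eps\sigma_\gamma^2$. So, with probability at least $1-\eps^3$, the vector $b_j(f)$ is feasible in \eqref{LP} for every $j\le J$. On this event, $h=\hat b_j-b_j(f)$ belongs to $X_j$, satisfies the hypothesis of Lemma~\ref{lem:sorted}, and obeys $|\ip h{e_\gamma}|\le2\tau\sqrt\eps\,\sigma_\gamma$. Lemmas~\ref{lem:trap} and~\ref{lem:sorted} give, for every $m$,
\[
\|h\|\le2\sqrt{\ell_j}\Bigl(2\tau\sqrt{\eps\cN_j(L_jm)}+\varrho_m(b_j(f))\Bigr)+2\sqrt{\ell_j}\,(D_j/L_j)^{1/4}\|h\| .
\]
The last term is at most $\|h\|/2$ and can be absorbed. The sequence $(b_j(\tilde f))_j$ is the orthogonal projection of $(\hat b_j)_j$ onto a subspace that contains $(b_j(f))_j$. Therefore
\[
\|\hat f-f\|^2\le\|\tilde f-f\|^2\le C\sum_j\|\hat b_j-b_j(f)\|^2 .
\]
The complementary event contributes at most $4\eps^{-2}\eps^3$.
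\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The packets of some fixed level do not all vanish. So $\max_{j\le J}\Delta_j\ge c\eps$ for small $\eps$. For $j>J$, one has $\Delta_j\le A^2\eps$. Hence $\Delta\le C\max_{j\le J}\Delta_j$, and the lower bound follows from Theorem~\ref{th:low}.

Let $f\in B^s_{p,q}(A)$. Since $x_{m+1}^*\le(m+1)^{-1/p}\|x\|_p$, assumption (A0) gives
\[
\varrho_m^2(b_j(f))\le CA^22^{-2js'}(m+1)^{1-2/p} .
\]
In particular, the levels $j>J$ contribute at most $C\eps$. For $j\le J$, let $m_0$ be the largest integer in $[0,n_j]$ with $\eps\cN_j(m_0)\le\Delta$. If $m_0=n_j$, take $m=n_j$ in Theorem~\ref{th:oracle}; the expression in braces is then at most $\tau^2\Delta$. Otherwise $\eps\cN_j(m_0+1)>\Delta$, and \eqref{Delta} forces $A^22^{-2js'}(m_0+1)^{1-2/p}\le\Delta$. Take $m=\lfloor m_0/L_j\rfloor$. Then $L_jm\le m_0$ and $m+1\ge(m_0+1)/L_j$. Since $2/p-1\le1$, the expression in braces is at most $(\tau^2+CL_j)\Delta$. It remains to note that $J$, $\ell_j$ and $\tau^2$ are at most $C\ln(1/\eps)$.
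\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $m=2^{jt}$, the first term in \eqref{Delta} is $A^22^{-2js_t}$. The function $t\mapsto2s_t(1-\vartheta)/\vartheta$ is affine and nondecreasing, and it majorizes $\cV$. So it majorizes $\bar\nu$, and
\[
\min\{2^{-2js_t},\eps2^{j\bar\nu(t)}\}\le(2^{-2js_t})^{1-\vartheta}(\eps2^{j\bar\nu(t)})^{\vartheta}\le\eps^\vartheta .
\]
By \eqref{polygon}, $\Delta\le C2^{\eta J}\eps^\vartheta$. Conversely, let $(t,\nu)\in\cV$ attain $\vartheta$. Choose $2^j\asymp\eps^{-1/(2s_t+\nu)}$ and $m=2^{j(t+\eta)}$. This gives $\Delta\ge c\eps^{\vartheta+C\eta}$. Now apply Theorem~\ref{th:main} and let $\eta\to0$. The estimator does not depend on the footprints, and hence not on $\eta$.
\end{proof}

\subsection{Singularities in space}

\begin{proof}[Proof of Theorem~\ref{th:space}]
Put $r=\beta/2$ and fix an integer $N>s+r$. Let $w_{jk}$ be periodized, compactly supported orthonormal wavelets with $N$ vanishing moments and $N$ continuous derivatives. Level $0$ consists of the scaling functions at a sufficiently fine scale. Fix a small $\delta$, take $\delta'$ from \eqref{remez}, and let
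\[
I=I_{jk},\qquad G=\{x\in I:|\mu(x)|\ge\delta'\mu_{jk}\}.
\]
Below, $P$ denotes a polynomial of degree less than $N$. All norms on these polynomials are equivalent, so $\int_GP^2\ge\frac12\int_IP^2$ if $\delta$ is small. Hence there is such a polynomial $\pi$ with $\int_G\pi P=\int_{I\setminus G}w_{jk}P$ for all $P$. Taking $P=\pi$ shows that $\sup_I|\pi|\le C\delta2^{jd/2}$. Put $\bar w_{jk}=(w_{jk}+\pi)1_G$. The difference $\bar w_{jk}-w_{jk}$ is orthogonal to all $P$ on $I$, and
\[
\|\bar w_{jk}-w_{jk}\|^2\le C\delta,\qquad\|\bar w_{jk}-w_{jk}\|_\infty\le C2^{jd/2}.
\]
Whitney's inequality [see DeVore and Popov (1988)] states that
\[
\sum_k\inf_P\|g-P\|^p_{L^p(I_{jk})}\le C\omega_N(g,2^{-j})_p^p,
\]
where $\omega_N$ is the modulus of smoothness. It follows that
\begin{align*}
\sum_{j,k}4^{jr}\ip g{\bar w_{jk}-w_{jk}}^2&\le C\delta\|g\|^2_{H^r},\\
\bigl\|(\ip g{\bar w_{jk}-w_{jk}})_k\bigr\|_p&\le C2^{-j(s'+r)}\|g\|_{B^{s+r}_{p,q}} .
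\end{align*}
For small $\delta$, these bounds and the wavelet characterization of Besov spaces give (A0) with
\[
\psi_{jk}=2^{jr}\cK^*\bar w_{jk},\qquad\tilde\psi_{jk}=2^{-jr}\cK^{-1}w_{jk}.
\]
Take the coordinate packets of Remark~\ref{rem:wvd}, with $\lambda_{jk}=c2^{-jr}\mu_{jk}$. Assumption (A1) holds with $u_{jk}=2^{jr}\bar w_{jk}/\mu$. Further, $\|\tilde\psi_{jk}\|\asymp1$ and $|\lambda_{jk}^{-1}Q\tilde\psi_{jk}|\le C|w_{jk}|$. Since the cubes of one level have bounded overlap, (A3) follows. This proves the first assertion.

Let now $\mu^2\asymp\dist(\cdot,S)^\alpha$. Condition \eqref{remez} holds, because the points of a cube of side $h$ that lie within distance $\delta h$ of $S$ have relative volume at most $C\delta$. For $0\le z\le1$, about $2^{j(d-z(d-d_0))}$ cubes lie within distance $2^{-jz}$ of $S$. Grouping the cubes by their dyadic distance from $S$, we obtain
\[
\cN_j(2^{jt})\le C(j+1)\max_{0\le z\le1}2^{j(\beta+\alpha z+t')},\qquad t'=\min\{t,\ d-z(d-d_0)\}.
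\]
The point $(z,t')$ lies in the quadrilateral with vertices $(0,0)$, $(1,0)$, $(1,d_0)$ and $(0,d)$. By evaluating at these vertices, $\beta+\alpha z+t'\le\bar\nu(t')\le\bar\nu(t)$ for
\[
\cV=\{(0,\alpha+\beta),\ (d_0,\alpha+\beta+d_0),\ (d,\beta+d)\}.
\]
At each point of $\cV$, one has $\cN_j(2^{jt})\ge c2^{j\nu}$. The proof of Corollary~\ref{cor} now gives $c\eps^\vartheta\le\Delta\le C\eps^\vartheta\ln(1/\eps)$.
\end{proof}

\subsection{Packets for convolution operators}\label{sec:packets}

Let $\sum_{j\ge0}\varphi_j^2=1$ be a smooth radial Littlewood--Paley partition, with $\varphi_0$ supported in $|\omega|\le2$ and $\varphi_j$ in $2^{j-1}\le|\omega|\le2^{j+1}$ for $j\ge1$. At level $j$, put $M=2^{j+4}$, $K_j=\Z^d/M\Z^d$ and
\[
\psi_{jk}(x)=M^{-d/2}\sum_\omega\varphi_j(\omega)e^{2\pi i\omega\cdot(x-k/M)} .
\]
Let $\Psi:\R^d\to[0,1]$ be smooth and radial, equal to one on $1/32\le|\xi|\le1/8$ and supported in $1/64\le|\xi|\le1/4$. Define $\tilde\psi_{jk}$ in the same way as $\psi_{jk}$, with $\varphi_j(\omega)$ replaced by $\tilde\Psi(\omega/M)$. Here $\tilde\Psi$ is smooth and radial, equal to one on the support of $\Psi$ and supported in $1/128\le|\xi|\le1/3$. Assumption (A0) follows from the standard sampling inequalities for trigonometric polynomials.

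At finitely many initial levels we use the coordinate packets. Since no $\kappa_\omega$ vanishes, these levels affect only the constants. At the other levels, we choose even windows $\chi_\theta\ge0$ on $\Z^d$ such that $\sum_\theta\chi_\theta^2(\omega)=\Psi^2(\omega/M)$ and $|\kappa_\omega|\le C\lambda_\theta$ on the support of $\chi_\theta$, where $\lambda_\theta$ is the minimum of $|\kappa_\omega|$ on that support. The packets are all the translates
\[
e_{\theta,l}=e_\theta(\cdot-l),\quad l\in K_j,\qquad\text{where}\quad e_\theta(k)=M^{-d}\sum_\omega\chi_\theta(\omega)e^{2\pi i\omega\cdot k/M}.
\]
They have quasi-singular values $\lambda_\theta$ and footprints $l+T_\theta$, with $T_\theta$ to be chosen. We take $X_j$ to be the range of $b_j$.

Parseval's identity gives \eqref{frame}. The Fourier coefficients of $\phi_{\theta,l}$ and $\tilde\phi_{\theta,l}$ have moduli $M^{-d/2}\varphi_j\chi_\theta$ and $M^{-d/2}\chi_\theta$. So (A1) holds and $\|\tilde\phi_{\theta,l}\|=\|e_\theta\|$. If $\hat c_\theta(\omega)=\sum_lc_{\theta,l}e^{-2\pi i\omega\cdot l/M}$, then the Cauchy--Schwarz inequality gives
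\[
\Bigl\|\sum_{\theta,l}c_{\theta,l}\lambda_\theta^{-1}Q\tilde\phi_{\theta,l}\Bigr\|^2
=M^{-d}\sum_\omega\Bigl|\sum_\theta\hat c_\theta(\omega)\chi_\theta(\omega)\frac{\kappa_\omega}{\lambda_\theta}\Bigr|^2\le C\|c\|^2 .
\]
This is (A3). In each example, it remains to check (A2) and (A4) and to evaluate $\cN_j$.

We shall use a smooth even partition $\sum_R\Phi_R^2=1$ of the real line, indexed by $R=1,2,4,\dots,R_j$. Here $R_j=c_0M$ for a small dyadic constant $c_0$. For a small $x_0>0$ and $R\ge2$, the function $\Phi_R$ is supported in $|x|\le x_0/R$. It vanishes on $|x|\le x_0/(4R)$ unless $R=R_j$, and $\Phi_1=1$ for $|x|\ge x_0$. Each $\Phi_R$ has $N$th derivative $O(R^N)$ and exceeds $1/2$ on an interval of length $c/R$ inside $|x|\le x_0/R$. Finally, we fix a small $\eta>0$ and put $L=2^{\eta j}$. It suffices to prove the required bounds with $C\eta$ in place of $\eta$.

\subsection{Arithmetic and flat singularities}

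\begin{proof}[Proof of Theorem~\ref{th:flat}]
Put $\mathbf v=Ma$ and $\alpha=\beta=2$ in case (i). In case (ii), let $\mathbf v$ be the last coordinate vector. In both cases, on the support of $\Psi(\omega/M)$,
\[
|\kappa_\omega|^2\asymp2^{-j\beta}\bigl(2^{-j}+\|\omega\cdot\mathbf v/M\|_\Z\bigr)^\alpha .
\]
We take the windows $\chi_R(\omega)=\Psi(\omega/M)\,\Phi_R(\|\omega\cdot\mathbf v/M\|_\Z)$, so that $\lambda_R^{-2}\asymp2^{j\beta}R^\alpha$.

Recall that any $n$ consecutive multiples of a badly approximable number are $c/n$-separated and $C/n$-dense modulo one. For small $c_0$, two facts follow in case (i), and both are obvious in case (ii). First, $\|e_R\|^2\asymp1/R$. Second, the points $i\mathbf v$, $|i|\le R$, are $1$-separated for the distance $|\cdot|_M$ induced by the maximum norm on $\R^d/M\Z^d$. Define
\[
P_R(L)=\{k\in K_j:\ |k+i\mathbf v|_M\le L\text{ for some integer }|i|\le LR\},\qquad T_R=P_R(L).
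\]
Then $|P_R(1)|\ge cR$, $|P_R(L+1)|\le CL^{d+1}R$, and $P_R(1)+T_R\subset P_R(L+1)$.

Expand $\Phi_R(\|\cdot\|_\Z)$ in a Fourier series and apply Poisson summation. For every $N$, we obtain
\begin{equation}\label{comb}
|e_R(k)|\le\frac{C_N}R\sum_{i\in\Z}(1+|i|/R)^{-N}(1+|k+i\mathbf v|_M)^{-N}.
\end{equation}
The sum of $|e_R|$ outside $T_R$ is thus smaller than any power of $1/L$, which gives (A4).

Split the indices $i$ in \eqref{comb} into blocks of length $R$, and group the terms by the lattice point nearest to $k+i\mathbf v$. By the separation, each group contains $O(1)$ terms for a given $k$, and it is supported on a translate of $P_R(1)$. So $|e_R|$ is bounded by $C/R$ times a convex combination of indicators of such translates. For $g=\sum_lc_{R,l}e_{R,l}$, the Cauchy--Schwarz inequality gives
\[
\|g\|_\infty^2\le\frac CR\max_k\sum_{l\in k+P_R(1)}c_{R,l}^2\le\frac CR\,|P_R(L+1)|\,[c]\le CL^{d+1}[c].
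\]
Hence $\|g\|_4^4\le CL^{d+1}\|c\|^2[c]$. There are $O(j)$ values of $R$, so (A2) holds with $D_j=Cj^4L^{d+1}$.

A set of size $m$ traps at most $m$ translates of $T_R$, and none if $m<cR$. Therefore
\[
\cN_j(m)\le C2^{j\beta}m\sum_{R\le C\min(m,2^j)}R^{\alpha-1}\le Cj\,2^{j\beta}\,m\,\min(m,2^j)^{(\alpha-1)_+}.
\]
Since $\cN_j$ is constant for $m\ge M^d$, this is the upper bound in \eqref{polygon} for the polygon in (ii). The set $P_R(L+1)$ traps at least $cR$ translates of $T_R$, whose total variance is at least $c2^{j\beta}R^\alpha$. The choices $R=1$ and $R=R_j$ give the lower bounds at the first two vertices. The set $K_j$ traps all packets, which gives the third. For $d=1$ and $\alpha=\beta=2$, the three vertices reduce to $(0,2)$ and $(1,4)$.
\end{proof}

\subsection{The cone}

\paragraph{Windows and planks.}
Let $H(\xi)=|\xi_3|-z_0|(\xi_1,\xi_2)|$, so that $|H|\asymp\dist(\cdot,Z)$. For $R=1$ we use the single window $\Psi\,\Phi_1(H)$, which is smooth if $x_0$ is small. For $R\ge2$, split the azimuth into $\asymp\sqrt R$ equal small arcs. Let $\Theta_\theta$ be the rotations of one smooth bump adapted to these arcs, with $\sum_\theta\Theta_\theta^2=1$. Put
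\[
\chi_\theta^+(\xi)=\Psi(\xi)\,\Phi_R(H(\xi))\,\Theta_\theta(\xi)\,1\{\xi_3>0\},\qquad
\chi_\theta(\omega)=\chi_\theta^+(\omega/M)+\chi_\theta^+(-\omega/M).
\]
By \eqref{sing}, $\lambda_\theta^{-2}\asymp2^{j\beta}R^\alpha$.

Let $\mathbf a_1,\mathbf a_2,\mathbf a_3$ be the unit generator, horizontal tangent and normal of the cone at the center of the arc. In the coordinates $\xi=y_1\mathbf a_1+R^{-1/2}y_2\mathbf a_2+R^{-1}y_3\mathbf a_3$, the function $\chi_\theta^+$ has bounded support and bounded derivatives of each order, uniformly in $R$. Indeed, $H$ vanishes to second order in the parameter $R^{-1/2}$, and the azimuth varies to first order. So its inverse Fourier transform satisfies
\begin{equation}\label{plank}
|\check\chi_\theta^+(x)|\le C_NR^{-3/2}(1+|x|_\theta)^{-N},\qquad
|x|_\theta=\max\Bigl\{|x\cdot\mathbf a_1|,\ \frac{|x\cdot\mathbf a_2|}{\sqrt R},\ \frac{|x\cdot\mathbf a_3|}R\Bigr\}.
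\end{equation}
The \emph{plank} $\theta^*=\{|x|_\theta\le1\}$ has volume $8R^{3/2}$. For $R=1$, let $\theta^*=[-1,1]^3$. We define $T_\theta$ as the image of $L\theta^*\cap\Z^3$ in $K_j$. Then $cR^{3/2}\le|T_\theta|$ and $|T_\theta+T_\theta|\le CL^3R^{3/2}$.

Poisson summation gives $e_\theta(k)=2\operatorname{Re}\sum_{z\in M\Z^3}\check\chi_\theta^+(k+z)$ and
\[
\|e_\theta\|^2=2\int(\chi_\theta^+)^2+O\bigl(R^{-3/2}(R/M)^4\bigr)\asymp R^{-3/2}
\]
when $c_0$ is small. Together with \eqref{plank}, this gives (A4). The window with $R=1$ is treated in the same way.

\paragraph{The wave envelope estimate.}
Fix $R\ge2$. For dyadic $1\le i\le C\sqrt R$, group the arcs into blocks $\cI$ of $i$ consecutive ones. The planks $\theta^*$, $\theta\in\cI$, lie in a centered box $U_\cI$ of dimensions $\asymp i^2\times i\sqrt R\times R$, which is comparable to their convex hull. Let $F_\theta$ be Schwartz functions on $\R^3$ whose Fourier transforms are supported within distance $1/R$ of the support of $\chi_\theta^+$ and within $|\xi|\ge1/100$. Theorem 1.3 of Guth, Wang and Zhang (2020) states that, for every $\eta>0$,
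\[
\Bigl\|\sum_\theta F_\theta\Bigr\|_{L^4}^4\le C_\eta R^\eta\sum_i\sum_\cI\sum_U\frac1{|U|}\Bigl(\int_U\sum_{\theta\in\cI}|F_\theta|^2\Bigr)^2,
\]
where $U$ runs over a tiling of $\R^3$ by translates of $U_\cI$. We need only the following consequence, in which the supremum is over all $i$, $\cI$ and all translates $U$ of $U_\cI$:
\begin{equation}\label{GWZ}
\Bigl\|\sum_\theta F_\theta\Bigr\|_{L^4}^4\le C_\eta R^\eta\Bigl(\sum_\theta\|F_\theta\|^2\Bigr)\ \sup_{\cI,U}\frac1{|U|}\int_U\sum_{\theta\in\cI}|F_\theta|^2 .
\end{equation}
The cited theorem fixes the aperture, the truncation and the constants in the dimensions of the sectors. Other values are obtained by a linear change of variables and by splitting each $F_\theta$ into boundedly many pieces with smooth Fourier cutoffs. These operations change the right-hand side of \eqref{GWZ} by at most a constant factor.

\begin{lemma}\label{lem:coneA2}
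Assumption \textup{(A2)} holds with $D_j=C_\eta j^4L^4$.
\end{lemma}

\begin{proof}
It suffices to treat each $R$ separately. For $R=1$, rapid decay gives
\[
\Bigl\|\sum_lc_le_{\theta,l}\Bigr\|_\infty^2\le C\max_lc_l^2\le CL^3[c],
\]
which is enough. Let $R\ge2$. Extend $c$ periodically and put
\[
g_\theta(x)=\sum_{l\in\Z^3}c_{\theta,l}\,\check\chi_\theta^+(x-l),\qquad x\in\R^3 .
\]
On the grid, $\sum_{\theta,l}c_{\theta,l}e_{\theta,l}=2\operatorname{Re}\sum_\theta g_\theta$. Take a Schwartz function $w$ with $|w|\ge1$ on $[0,1]^3$ and with Fourier support in the unit ball. Put $F_\theta(x)=w(x/M)g_\theta(x)$. Since $R\le M$, inequality \eqref{GWZ} applies to these functions. By the sampling inequality, the $\ell_4$-norm in (A2) is at most $C\|\sum_\theta F_\theta\|_{L^4}$.

By \eqref{plank} and the Cauchy--Schwarz inequality,
\begin{equation}\label{local}
|g_\theta(x)|^2\le CR^{-3/2}\sum_{l\in\Z^3}c_{\theta,l}^2(1+|x-l|_\theta)^{-8}.
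\end{equation}
In particular, $\sum_\theta\|F_\theta\|^2\le C\|c\|^2$. Let $U$ be a translate of $U_\cI$ with center $x_U$, and let $|\cdot|_\cI$ be the norm whose unit ball is $U_\cI$. For $\theta\in\cI$ we have $|\cdot|_\cI\le|\cdot|_\theta$. So the integral over $U$ of $R^{-3/2}(1+|x-l|_\theta)^{-8}$ is at most $C(1+|l-x_U|_\cI)^{-4}$. Summing \eqref{local} over a tiling by translates of $U_\cI$, we obtain
\[
\int_U\sum_{\theta\in\cI}|F_\theta|^2\le C\sup_{U'}\sum_{\theta\in\cI}\ \sum_{l\in U'\cap\Z^3}c_{\theta,l}^2,
\]
where $U'$ runs over the translates of $U_\cI$. The diameter of $U'$ is $O(M)$, so each packet appears $O(1)$ times in this sum. All these packets are trapped in the image of $(U'+LU_\cI)\cap\Z^3$, which has at most $CL^3|U|$ points. The sum is therefore at most $CL^3|U|\,[c]$. Now \eqref{GWZ} proves the lemma, because $R^\eta\le CL$.
\end{proof}

The next lemma counts the trapped planks. The use of random signs to deduce a covering estimate from a Fourier estimate goes back to Fefferman (1971).

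\begin{lemma}\label{lem:count}
Fix $R$ and a set $E\subset K_j$ with $|E|\le m$. Let $n(E)$ be $R^{-3/2}$ times the number of pairs $(\theta,l)$ with this value of $R$ for which $l+T_\theta\subset E$. Then $n(E)=0$ if $m<cR^{3/2}$, and always
\[
n(E)\le C_\eta R^{2\eta}\min\bigl\{m/R,\ m^{4/3}/R^2\bigr\}.
\]
\end{lemma}

\begin{proof}
The first assertion follows from $|T_\theta|\ge cR^{3/2}$. There are $O(\sqrt R)$ windows, and each has at most $m$ trapped translates. So $n(E)\le Cm/R$, which also settles the case $R=1$.

Let $R\ge2$. Represent the trapped translates by points $l\in[0,M)^3$. For each $\theta$, choose among them a maximal set $\Lambda_\theta$ such that the planks $l+\theta^*$ are disjoint. Each chosen point accounts for at most $CR^{3/2}$ trapped translates. Hence $n=\sum_\theta|\Lambda_\theta|\ge c\,n(E)$. Every point of a chosen plank lies within distance one of a lattice point of $l+2\theta^*$. This lattice point represents an element of $E$ and lies in a fixed cube of side $CM$. So the union of the chosen planks has volume at most $Cm$.

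Take functions $G_\theta$ with Fourier support in the support of $\chi_\theta^+$, such that $|G_\theta|\ge1$ on $\theta^*$ and $|G_\theta(x)|\le C_N(1+|x|_\theta)^{-N}$. The inverse Fourier transform of a bump on a small box inside the sector has these properties after normalization. Put $F_\theta=\sum_{l\in\Lambda_\theta}\pm G_\theta(\cdot-l)$ with independent random signs. By the Jensen and Cauchy--Schwarz inequalities,
\[
\E\Bigl\|\sum_\theta F_\theta\Bigr\|_{L^4}^4\ge\int\Bigl(\sum_\theta\sum_{l\in\Lambda_\theta}1_{l+\theta^*}\Bigr)^2\ge\frac{c\,n^2R^3}m .
\]
On the other hand, disjointness gives $\|F_\theta\|_\infty\le C$ and $\|F_\theta\|^2\le C|\Lambda_\theta|R^{3/2}$ for every choice of signs. Since $|U|\asymp i^3R^{3/2}$ for a block of $i$ arcs,
\[
\frac1{|U|}\int_U\sum_{\theta\in\cI}|F_\theta|^2\le C\min\{i,\ n/i^3\}\le Cn^{1/4}.
\]
Thus \eqref{GWZ} yields $n^2R^3/m\le C_\eta R^\eta n^{5/4}R^{3/2}$. This is $n\le C_\eta R^{4\eta/3}m^{4/3}/R^2$.
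\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cone}]
All the assumptions have now been checked. Each packet has $\sigma_\gamma^2\asymp2^{j\beta}R^{\alpha-3/2}$. By Lemma~\ref{lem:count},
\begin{equation}\label{Ncone}
\cN_j(m)\le C_\eta jL^2\,2^{j\beta}\max_{1\le R\le C\min(2^j,\,m^{2/3})}R^\alpha\min\bigl\{m/R,\ m^{4/3}/R^2\bigr\}.
\end{equation}
Write $R=2^{jz}$ and $m=2^{jt}$. Up to bounded factors in $R$ and $m$, the relevant range is $0\le z\le1$ and $3z/2\le t\le3$. The exponent in \eqref{Ncone} is
\[
\beta+\alpha z+\min\{t-z,\ 4t/3-2z\}.
\]
The line $t=3z$ cuts this range into two triangles, and the exponent is affine on each. At the vertices $(z,t)=(0,0)$, $(1,3/2)$, $(1,3)$ and $(0,3)$, it equals $\beta$, $\alpha+\beta$, $\alpha+\beta+2$ and $\beta+3$. So it never exceeds $\bar\nu(t)$ for the stated polygon.

The set $T_\theta+T_\theta$ has at most $CL^3R^{3/2}$ points and traps at least $cR^{3/2}$ translates of $T_\theta$. Their total variance is at least $c2^{j\beta}R^\alpha$. The choices $R=1$ and $R=R_j$ give the lower bounds in \eqref{polygon} at the first two vertices. The set $K_j$ traps a variance of order $M^32^{j\beta}R^{\alpha-1}$ for each $R$, which gives the third. Since $2s_{3/2}=s+s'$, Corollary~\ref{cor} completes the proof.
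\end{proof}

\subsection{Tomography and susceptibility mapping}

\begin{proof}[Proof of Theorem~\ref{th:appl}]
In this proof, $\cF f$ denotes the Fourier transform on $\R^d$. In both cases,
\[
\|Qf\|^2=\int w\,|\cF f|^2,\qquad w(\xi)\asymp|\xi|^{-\beta}\bigl(\dist(\xi,Z)/|\xi|\bigr)^\alpha .
\]
In case (i), this follows from the Fourier slice theorem, with $Z=\{\xi_2=0\}$ and $\beta=1$. In case (ii), $Z$ is a circular cone, $\alpha=2$ and $\beta=0$. Let $\tilde w(\xi)$ be the right-hand side of \eqref{sing} at $\omega=\xi$. Let $Q_0$ be the periodic convolution with $\kappa_\omega=\tilde w(\omega)^{1/2}$. Note that $\tilde w(\xi)\le C\tilde w(\xi')\langle\xi-\xi'\rangle^{2\alpha+\beta}$.

\emph{Comparison with the periodic problem.} Let $f$ be periodic with Fourier coefficients $f_\omega$, and let $\chi$ be smooth and supported in an open unit cube. Then $\cF(\chi f)(\xi)=\sum_\omega f_\omega\,\cF\chi(\xi-\omega)$. By the Cauchy--Schwarz inequality,
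\[
\tilde w(\xi)|\cF(\chi f)(\xi)|^2\le C\sum_\omega\tilde w(\omega)|f_\omega|^2\langle\xi-\omega\rangle^{-2d}.
\]
We have $w\le C\tilde w$ outside the unit ball, and $w$ is integrable inside it. Hence
\begin{equation}\label{cmp1}
\|Q(\chi f)\|\le C\|Q_0f\| .
\end{equation}
Conversely, let $f$ be supported in $\cB$ and take $\chi=1$ on $\cB$. From $\cF f=\cF f*\cF\chi$, we obtain
\[
\tilde w(\xi)|\cF f(\xi)|^2\le C\int\tilde w(\xi')|\cF f(\xi')|^2\langle\xi-\xi'\rangle^{-2d}\,d\xi' .
\]
Put $I=\int\tilde w|\cF f|^2$. Summing the last bound over $\xi\in\Z^d$ gives $\|Q_0f\|^2\le CI$. Next we use the absorption argument of Logvinenko and Sereda (1974). The set $\{\dist(\xi,Z)\le\delta\}$ has measure at most $C\delta$ in each unit ball, so the same bound shows that it contributes at most $C\delta I$ to $I$. On its complement, $\tilde w\le C_\delta w$. Taking $\delta$ small, we find that
\begin{equation}\label{cmp2}
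\|Q_0f\|\le C\|Qf\|\quad\text{if }\operatorname{supp}f\subset\cB .
\end{equation}

\emph{Besov balls.} By \eqref{cmp2} and the Riesz representation theorem, there are $u_\gamma$ with $\|u_\gamma\|\le C\sigma_\gamma$ and $\ip{Qf}{u_\gamma}=\ip f{\phi_\gamma}$ for all $f$ supported in $\cB$. This is all that the proof of Theorem~\ref{th:oracle} uses. So the upper bounds for $Q_0$ carry over to $Q$.

For the lower bounds, take a finite smooth partition of unity $\{\chi_i\}$ on $\T^d$, each member of which is supported in a translate of $\cB$. By \eqref{cmp1}, $Q(\chi_if)=S_iQ_0f$ for bounded operators $S_i$. Applying $S_i$ to an observation of $Q_0f$ and adding independent Gaussian noise, we obtain an observation of $Q(\chi_if)$ with noise level $C\eps$. We can then estimate each $\chi_if$ and add the results. Since $\|Qf\|$ is invariant under translations of $f$, the periodic minimax risk over $B^s_{p,q}(A)$ is at most $CR_{C\eps}(B^s_{p,q}(CA;\cB))$. The exponents are thus those of Theorem~\ref{th:flat}(ii) and Theorem~\ref{th:cone}. In case (i), $2s_1=s+s'$. In case (ii), $s/(s+2)$ is the smallest of the three terms because $s'>0$.

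\emph{Bounded variation, upper bound.} For $f\in BV(A;\cB)$, one has $\|b_j(f)\|_1\le C2^{j/2}$ and $\|b_j(f)\|_\infty\le C2^{-3j/2}$. Hence
\[
\varrho_m^2(b_j(f))\le C\min\bigl\{2^{-j},\ 2^j/(m+1)\bigr\}.
\]
For $\alpha=2$ and $\beta=0$, inequality \eqref{Ncone} gives $\cN_j(m)\le C_\eta2^{3\eta j}m^{4/3}$. In Theorem~\ref{th:oracle}, take $m=0$ if $2^j\ge\eps^{-3/11}$, and $m=\min\{n_j,\lceil\eps^{-6/11}\rceil\}$ otherwise. Each level then contributes at most $C_\eta\eps^{3/11-C\eta}$. The levels $j>J$ contribute at most $C\eps^{1/2}$.

\emph{Bounded variation, lower bound.} Let $R=\eps^{-2/11}$ and
\[
\Lambda=\{\omega\in\Z^3:\ R\le|\omega|\le2R,\ \omega_3>0,\ \dist(\omega,Z)\le1\},
\]
so that $|\Lambda|\asymp R^2$. Let $P=\sum_{\omega\in\Lambda}(\zeta_\omega\cos2\pi\omega\cdot x+\zeta'_\omega\sin2\pi\omega\cdot x)$ with independent standard normal coefficients. Fix a nonzero smooth $\chi$ supported in $\cB$, and put
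\[
f(x)=\frac{\delta}{R\sqrt{\ln R}}\,(\chi P)(\sqrt R\,x).
\]
By the Gaussian maximal inequality, $\E\|P\|_\infty\le CR\sqrt{\ln R}$, and by Bernstein's inequality, $\|\nabla P\|_\infty\le CR\|P\|_\infty$. The dilation divides the total variation by $R$. So $\E(\|f\|_\infty+|f|_{BV})\le C\delta$, and $f\in BV(A;\cB)$ with probability at least $1-10^{-5}$ if $\delta$ is small. The operator $Q$ commutes with dilations, and $\tilde w\le CR^{-2}$ on $\Lambda$. By \eqref{cmp1},
\[
\|Qf\|^2\le C\delta^2R^{-2}R^{-3/2}R^{-2}\,\|(\zeta,\zeta')\|^2\le\eps\,\|(\zeta,\zeta')\|^2 .
\]
Lemma~\ref{lem:prior} applies with $\rho^2=\E\|f\|^2\asymp R^{-3/2}/\ln R$. This gives $R_\eps(BV(A;\cB))\ge c\,\eps^{3/11}/\ln(1/\eps)$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Bellec, P. C., Lecué, G. and Tsybakov, A. B. (2018). Slope meets Lasso: Improved oracle bounds and optimality. \emph{Ann. Statist.} \textbf{46} 3603--3642.

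Bogdan, M., van den Berg, E., Sabatti, C., Su, W. and Candès, E. J. (2015). SLOPE---adaptive variable selection via convex optimization. \emph{Ann. Appl. Stat.} \textbf{9} 1103--1140.

Candès, E. J. and Donoho, D. L. (2002). Recovering edges in ill-posed inverse problems: Optimality of curvelet frames. \emph{Ann. Statist.} \textbf{30} 784--842.

Candès, E. J. and Guo, F. (2002). New multiscale transforms, minimum total variation synthesis: Applications to edge-preserving image reconstruction. \emph{Signal Process.} \textbf{82} 1519--1543.

Candès, E. J. and Tao, T. (2007). The Dantzig selector: Statistical estimation when $p$ is much larger than $n$. \emph{Ann. Statist.} \textbf{35} 2313--2351.

Chang, S.-Y. A. and Fefferman, R. (1980). A continuous version of duality of $H^1$ with BMO on the bidisc. \emph{Ann. of Math.} \textbf{112} 179--201.

Choi, J. K., Park, H. S., Wang, S., Wang, Y. and Seo, J. K. (2014). Inverse problem in quantitative susceptibility mapping. \emph{SIAM J. Imaging Sci.} \textbf{7} 1669--1689.

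Cohen, A., Hoffmann, M. and Reiss, M. (2004). Adaptive wavelet Galerkin methods for linear inverse problems. \emph{SIAM J. Numer. Anal.} \textbf{42} 1479--1501.

del Álamo, M. and Munk, A. (2020). Total variation multiscale estimators for linear inverse problems. \emph{Inf. Inference} \textbf{9} 961--986.

DeVore, R. A. and Popov, V. A. (1988). Interpolation of Besov spaces. \emph{Trans. Amer. Math. Soc.} \textbf{305} 397--414.

Donoho, D. L. (1995). Nonlinear solution of linear inverse problems by wavelet--vaguelette decomposition. \emph{Appl. Comput. Harmon. Anal.} \textbf{2} 101--126.

Donoho, D. L., Liu, R. C. and MacGibbon, B. (1990). Minimax risk over hyperrectangles, and implications. \emph{Ann. Statist.} \textbf{18} 1416--1437.

Fefferman, C. (1971). The multiplier problem for the ball. \emph{Ann. of Math.} \textbf{94} 330--336.

Guth, L., Wang, H. and Zhang, R. (2020). A sharp square function estimate for the cone in $\R^3$. \emph{Ann. of Math.} \textbf{192} 551--581.

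Johnstone, I. M., Kerkyacharian, G., Picard, D. and Raimondo, M. (2004). Wavelet deconvolution in a periodic setting. \emph{J. R. Stat. Soc. Ser. B} \textbf{66} 547--573.

Johnstone, I. M. and Paul, D. (2014). Adaptation in some linear inverse problems. \emph{Stat} \textbf{3} 187--199.

Johnstone, I. M. and Raimondo, M. (2004). Periodic boxcar deconvolution and Diophantine approximation. \emph{Ann. Statist.} \textbf{32} 1781--1804.

Juditsky, A. and Nemirovski, A. (2018). Near-optimality of linear recovery in Gaussian observation scheme under $\|\cdot\|_2^2$-loss. \emph{Ann. Statist.} \textbf{46} 1603--1629.

Juditsky, A. and Nemirovski, A. (2020). On polyhedral estimation of signals via indirect observations. \emph{Electron. J. Stat.} \textbf{14} 458--502.

Juditsky, A. and Nemirovski, A. (2026). Recovering linear images of sparse signals from indirect observations. arXiv:2609.06182.

Kalifa, J. and Mallat, S. (2003). Thresholding estimators for linear inverse problems and deconvolutions. \emph{Ann. Statist.} \textbf{31} 58--109.

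Kerkyacharian, G., Petrushev, P., Picard, D. and Willer, T. (2007). Needlet algorithms for estimation in inverse problems. \emph{Electron. J. Stat.} \textbf{1} 30--76.

Liu, Y., Chang, X. and Hu, Q. (2026). Minimax estimation of linear functionals in the Darcy inverse problem. arXiv:2611.01290.

Logvinenko, V. N. and Sereda, Ju. F. (1974). Equivalent norms in spaces of entire functions of exponential type. \emph{Teor. Funkci\u{\i} Funkcional. Anal. i Prilo\v{z}en.} \textbf{20} 102--111.

Neykov, M. (2023). On the minimax rate of the Gaussian sequence model under bounded convex constraints. \emph{IEEE Trans. Inform. Theory} \textbf{69} 1244--1260.

Palacios, B., Uhlmann, G. and Wang, Y. (2017). Reducing streaking artifacts in quantitative susceptibility mapping. \emph{SIAM J. Imaging Sci.} \textbf{10} 1921--1934.

Pensky, M. (2013). Spatially inhomogeneous linear inverse problems with possible singularities. \emph{Ann. Statist.} \textbf{41} 2668--2697.

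Pinsker, M. S. (1980). Optimal filtering of square-integrable signals in Gaussian noise. \emph{Probl. Inf. Transm.} \textbf{16} 120--133.

\endgroup
\end{document}
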